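\documentclass[12pt,reqno,twoside]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{cite}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bigo}{\mathcal O}
\newcommand{\inprod}[1]{\langle{#1}\rangle}
\newcommand{\dinprod}[1]{\langle\!\langle{#1}\rangle\!\rangle}
\newcommand{\simP}{\stackrel{\Psi}{\sim}}
\newcommand{\simF}{\underset{\Phi}{\sim}}
\newcommand{\vx}{\mathbf x}
\newcommand{\vu}{\mathbf u}
\newcommand{\vk}{\mathbf k}
\newcommand{\vj}{\mathbf j}
\newcommand{\vl}{\mathbf l}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\title{\textbf{A short proof of the Cao--Hoang asymptotic expansions for solutions of the Navier--Stokes equations}}
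\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cao and Hoang proved that, for the three-dimensional periodic Navier--Stokes equations, an asymptotic expansion of the body force in a general system of decaying functions is inherited, in Gevrey--Sobolev spaces, by every Leray--Hopf weak solution. We give a short, self-contained proof of their theorem in its full generality. Each partial sum of the formal series solves the equations up to a small residual. A single contraction argument then shows that every Leray--Hopf weak solution approaches this partial sum as fast as the residual decays. The norm for the contraction has a time-dependent Fourier weight, which yields the eventual regularity and the rate of the remainder together. There is no induction on the remainders, no bootstrap in regularity and no higher-order energy estimate.
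\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

This paper concerns the motion, for large time, of a viscous, incompressible fluid driven by a force that dies out. The velocity $\vu(\vx,t)\in\R^3$, the pressure $p(\vx,t)\in\R$ and the body force $\mathbf f(\vx,t)\in\R^3$ are related by the Navier--Stokes equations (NSE)
\begin{equation*}
\frac{\partial\vu}{\partial t}+(\vu\cdot\nabla)\vu-\nu\Delta\vu=-\nabla p+\mathbf f,\qquad \operatorname{div}\vu=0\qquad\text{on }\R^3\times(0,\infty).
\end{equation*}
All functions are periodic in the three space variables, with a common period. We make the usual normalizations: the period is $2\pi$, the viscosity is $\nu=1$, the fields $\vu$ and $\mathbf f$ have zero mean over $\Omega=(-\pi,\pi)^3$, and $\operatorname{div}\mathbf f=0$. We abbreviate $u(t)=\vu(\cdot,t)$ and $f(t)=\mathbf f(\cdot,t)$.

\medskip
The theory of asymptotic expansions in time for the NSE begins with Foias and Saut \cite{FS87}, who showed for potential forces that
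\begin{equation*}
u(t)\sim\sum_{n=1}^\infty q_n(t)e^{-nt}
\end{equation*}
in all Sobolev spaces, the $q_n$'s being polynomials in $t$. See \cite{FHS} for the work that grew out of this result. Hoang and Martinez obtained the expansion in the Gevrey--Sobolev spaces $G_{\alpha,\sigma}$ \cite{HM1}, and then for non-potential forces with exponential decay \cite{HM2}. Cao and Hoang treated power decay in \cite{CaH1}. In \cite{CaH2} they passed to a general system $(\psi_\lambda)_{\lambda>0}$ of decaying functions, such as $t^{-\lambda}$, $(\ln t)^{-\lambda}$ or $(\ln\ln t)^{-\lambda}$. Their main result \cite[Theorem 5.4]{CaH2} says that if
\begin{equation*}
f(t)\sim\sum_{n=1}^\infty\phi_n\psi_{\lambda_n}(t)\quad\text{in }G_{\alpha,\sigma},
\end{equation*}
with $\alpha\ge1/2$ and $\sigma\ge0$, then every Leray--Hopf weak solution satisfies
\begin{equation}\label{uintro}
u(t)\sim\sum_{n=1}^\infty\xi_n\psi_{\lambda_n}(t)\quad\text{in }G_{\alpha+1-\rho,\sigma}\text{ for all }\rho\in(0,1),
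\end{equation}
with coefficients $\xi_n$ computed from the $\phi_n$'s.

The proof in \cite{CaH2} has four stages. The first is an estimate for the linearized NSE. The second is a Gevrey energy estimate for small data, justified by Galerkin approximation. The third gives the eventual regularity and decay of weak solutions. It treats $\sigma>0$ and $\sigma=0$ separately, the latter by induction on the Sobolev exponent, and produces a weaker rate that is improved afterwards. The fourth is an induction on the number of terms in \eqref{uintro}, whose step applies the linear estimate to the remainder and again to a rescaled remainder. Hoang's later extensions to other classes of forces \cite{H1,H2} also proceed term by term, and \cite{H1} quotes the third stage from \cite{CaH2}. We know of no other proof of \eqref{uintro}.

The purpose of this paper is to prove \eqref{uintro} from the following two facts.
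\begin{enumerate}[label=\rm(\Alph*)]
\item The partial sum $U=\sum_{n\le N}\xi_n\psi_{\lambda_n}$ solves the NSE up to a residual $\bigo(\psi_{\lambda_{N+1}})$. This is a direct substitution, in which $u$ plays no part.
\item If a decaying function $U$ solves the NSE up to a residual $\bigo(F)$ in $G_{\alpha,\sigma}$, and $F$ does not decay too fast, then $u-U=\bigo(F)$ in $G_{\alpha+1-\rho,\sigma}$.
\end{enumerate}
For (B), we restart the equation at a time $t_0$ when $u$ is small in $H^1$, and solve for $u-U$ by the contraction principle. The norm is that of $H^1$ at time $t_0$, turns into that of $G_{\alpha+1-\rho,\sigma}$ after a fixed delay, and is divided by $F(t)/F(t_0)$. One quarter of the dissipation pays for the gain of regularity, one quarter pays for the rate, and the remaining half smooths the source term; see \eqref{key}. Each $N$ is treated directly, without the lower-order remainders. The argument needs only $\alpha\ge0$.

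The setting and the formulas for the $\xi_n$'s are those of \cite{CaH2}, and the tools are classical. Restarting a weak solution at a good time goes back to Leray \cite{Leray}, and the fixed point method to Fujita and Kato \cite{FK}. Fourier weights that grow in time are due to Foias and Temam \cite{FT}; they appear in the energy estimates of \cite{CaH2}, and in fixed point arguments in, e.g., \cite{BS,BB}. Exact solutions of the NSE are obtained near approximate ones in \cite{CCRT,MP}. Of these, the work of Morosi and Pizzocchero \cite{MP}, set in a fixed Sobolev space, is the closest to (B). Our contribution is to combine these ideas in one norm, so that one contraction replaces the last three stages above. No result of the papers just mentioned is used. The proof relies only on the Sobolev embeddings and elementary analysis.

Section \ref{prelim} fixes the functional setting and proves the two standard facts that we need, a bilinear estimate and weak--strong uniqueness. Section \ref{estsec} establishes (B) as Theorem \ref{compare}. Section \ref{syssec} recalls the systems of decaying functions. In Section \ref{expsec} we verify (A) and obtain the main result, Theorem \ref{mainthm}. Section \ref{varsec} shows that the same computation gives the other three abstract expansion theorems of \cite{CaH2}.

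\section{Functional setting and two standard facts}\label{prelim}

For background on the following notation, see \cite{CF,Temam}. Let $H$ be the space of real, divergence-free fields
\[
v=\sum_{\vk\in\Z^3\setminus\{\mathbf 0\}}\widehat v(\vk)e^{i\vk\cdot\vx}
\]
in $L^2(\Omega)^3$, with the $L^2$ inner product $\inprod{\cdot,\cdot}$ and norm $|\cdot|$. The Stokes operator $A$ multiplies $\widehat v(\vk)$ by $|\vk|^2\ge1$, and $P_n$ is the projection onto the modes with $|\vk|^2\le n$. For $\alpha,\sigma\ge0$, set
\[
|v|_{\alpha,\sigma}=|A^\alpha e^{\sigma A^{1/2}}v|,\qquad G_{\alpha,\sigma}=\{v\in H:|v|_{\alpha,\sigma}<\infty\}.
\]
These norms increase with $\alpha$ and $\sigma$. The space $V=G_{1/2,0}$ has norm $\|v\|=|A^{1/2}v|$ and inner product $\dinprod{\cdot,\cdot}$. Its dual $V'$ has norm $|A^{-1/2}\cdot|$, and the duality pairing is also written $\inprod{\cdot,\cdot}$. The bounded bilinear map $B:V\times V\to V'$ is given by
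\[
\inprod{B(u,v),y}=b(u,v,y)=\int_\Omega((u\cdot\nabla)v)\cdot y\,d\vx,
\]
and $b(u,v,y)=-b(u,y,v)$. The NSE take the form
\begin{equation}\label{nse}
u'+Au+B(u,u)=f .
\end{equation}
As in \cite{CaH2}, we always assume that $f\in L^\infty_{\rm loc}([0,\infty),H)$. The symbols $\bigo$ and $o$ refer to $t\to\infty$, and ``decreasing'' is meant in the wide sense.

\begin{definition}\label{lhdef}
A \emph{weak solution} of \eqref{nse} on $[t_0,\infty)$ is a weakly continuous function $u:[t_0,\infty)\to H$ that belongs to $L^2_{\rm loc}([t_0,\infty),V)$ and satisfies, in the sense of distributions,
\begin{equation}\label{varform}
\frac d{dt}\inprod{u,y}+\dinprod{u,y}+b(u,u,y)=\inprod{f,y}\quad\text{for all }y\in V.
\end{equation}
A \emph{Leray--Hopf weak solution} is a weak solution on $[0,\infty)$, with $u'\in L^{4/3}_{\rm loc}([0,\infty),V')$, for which
\begin{equation}\label{energy}
\frac12|u(t)|^2+\int_{t_0}^t\|u\|^2\,ds\le\frac12|u(t_0)|^2+\int_{t_0}^t\inprod{f,u}\,ds\quad\text{for all }t\ge t_0,
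\end{equation}
whenever $t_0$ lies in a set $\mathcal T\subset[0,\infty)$ that has full measure and contains $0$.
\end{definition}

By density, \eqref{varform} holds if and only if each $P_nu$ is locally absolutely continuous and $(P_nu)'=P_n(f-Au-B(u,u))$ almost everywhere.

The first fact is the usual estimate of $B$ in $H^{-1/2}$, with a weight inserted as in \cite{FT}.

\begin{lemma}\label{Blem}
There is an absolute constant $K>0$ with the following property. Let $r,\kappa\ge0$, and let $W$ multiply $\widehat v(\vk)$ by $w(\vk)=(1+|\vk|)^re^{\kappa|\vk|}$. Then
\begin{equation}\label{BW}
|A^{-1/4}WB(u,v)|\le K\|Wu\|\,\|Wv\|\quad\text{whenever }Wu,Wv\in V.
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ and $h$ be the scalar functions with Fourier coefficients $w(\vk)|\widehat u(\vk)|$ and $w(\vk)|\vk||\widehat v(\vk)|$, respectively. Since $w(\vj+\vl)\le w(\vj)w(\vl)$,
\[
w(\vk)\,|\widehat{B(u,v)}(\vk)|\le w(\vk)\sum_{\vj+\vl=\vk}|\widehat u(\vj)|\,|\vl|\,|\widehat v(\vl)|\le\widehat{gh}(\vk).
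\]
On the torus, $H^1\subset L^6$ and $H^{1/2}\subset L^3$, and the dual of the latter is $L^{3/2}\subset H^{-1/2}$. Therefore, with absolute constants,
\[
|A^{-1/4}WB(u,v)|\le C\|gh\|_{L^{3/2}}\le C\|g\|_{L^6}\|h\|_{L^2}\le K\|Wu\|\,\|Wv\|.\qedhere
\]
\end{proof}

The choice $r=2\alpha+1$, $\kappa=\sigma$ shows that
\begin{equation}\label{Bmaps}
B(u,v)\in G_{\alpha,\sigma}\quad\text{for all }u,v\in G_{\alpha+1,\sigma}.
\end{equation}

The second fact is a case of the weak--strong uniqueness theorem \cite{Leray,Serrin}. We include the classical proof for completeness.

\begin{lemma}\label{unique}
Let $u$ be a Leray--Hopf weak solution and $t_0\in\mathcal T$. If $v$ is a weak solution on $[t_0,\infty)$ that is bounded in $V$, and $v(t_0)=u(t_0)$, then $u=v$ on $[t_0,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{nse}, $v'$ is locally essentially bounded in $V'$. Thus $\|u'\|_{V'}\|v\|$, $\|v'\|_{V'}\|u\|$ and $\|v'\|_{V'}\|v\|$ are locally integrable. We integrate the derivatives of $\inprod{P_nu,P_nv}$ and $\frac12|P_nv|^2$, and let $n\to\infty$ by dominated convergence:
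\begin{align*}
\inprod{u(t),v(t)}&=|u(t_0)|^2+\int_{t_0}^t\big(\inprod{f,u+v}-2\dinprod{u,v}-b(u,u,v)-b(v,v,u)\big)\,ds,\\
\tfrac12|v(t)|^2&=\tfrac12|u(t_0)|^2+\int_{t_0}^t\big(\inprod{f,v}-\|v\|^2\big)\,ds.
\end{align*}
Add the second identity to \eqref{energy} and subtract the first. For $y=u-v$, this gives
\[
\frac12|y(t)|^2+\int_{t_0}^t\|y\|^2\,ds\le-\int_{t_0}^tb(y,v,y)\,ds.
\]
By \eqref{BW} with $r=\kappa=0$, the bound $|A^{1/4}y|^2\le|y|\,\|y\|$ and Young's inequality,
\[
|b(y,v,y)|\le K\|v\|\,|y|^{1/2}\|y\|^{3/2}\le\|y\|^2+K^4\|v\|^4|y|^2.
\]
Gronwall's inequality now gives $y=0$.
\end{proof}

\section{Large-time estimates near an approximate solution}\label{estsec}

In this section $\alpha,\sigma\ge0$ are fixed, and $F$ is an admissible rate in the following sense.

\begin{definition}\label{ratedef}
An \emph{admissible rate} is a positive, decreasing function $F$ on some interval $[T,\infty)$, $T\ge0$, that tends to zero and satisfies, for some $M\ge1$,
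\begin{equation}\label{slow}
F(s)\le Me^{(t-s)/4}F(t)\quad\text{for all }t\ge s\ge T.
\end{equation}
\end{definition}

\subsection{The linearized NSE in a moving norm}\label{linsec}

Let $\rho\in(0,1/4]$ and $t_0\ge T$. The constants below do not depend on $t_0$. Put $t_*=4(2\alpha+1+\sigma)$ and define, for $t\ge t_0$,
\[
E(t)=\frac{F(t)}{F(t_0)}\le1,\qquad
w_t(\vk)=\Big[(1+|\vk|)^{2\alpha+1-2\rho}e^{\sigma|\vk|}\Big]^{\min\{1,(t-t_0)/t_*\}}.
\]
Let $W_t$ multiply $\widehat v(\vk)$ by $w_t(\vk)$. We measure solutions and source terms, respectively, by
\[
\|v\|_t=\|W_tv\|\quad\text{and}\quad[g]_t=|A^{\rho-1/2}W_tg|.
\]
Since $|\vk|\le1+|\vk|\le2|\vk|$, we have, with $C_0=2^{2\alpha+1}$,
\begin{gather}
\|v\|=\|v\|_{t_0}\le\|v\|_t\le C_0|v|_{\alpha+1,\sigma},\qquad \|g\|_{V'}\le[g]_t\le C_0|g|_{\alpha,\sigma}\quad\text{for }t\ge t_0,\label{upper}\\
|v|_{\alpha+1-\rho,\sigma}\le\|v\|_t\quad\text{for }t\ge t_0+t_*.\label{lower}
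\end{gather}
Since $\rho-1/2\le-1/4$, Lemma \ref{Blem} gives
\begin{equation}\label{Bt}
[B(u,v)]_t\le K\|u\|_t\|v\|_t\quad\text{for }t\ge t_0.
\end{equation}

\begin{lemma}\label{linear}
Let $z_0\in V$ and $a\ge0$, and let $g:(t_0,\infty)\to V'$ be measurable with $[g(t)]_t\le aE(t)$ almost everywhere. Then the solution
\begin{equation}\label{duhamel}
z(t)=e^{-(t-t_0)A}z_0+\int_{t_0}^te^{-(t-s)A}g(s)\,ds
\end{equation}
of $z'+Az=g$, $z(t_0)=z_0$, belongs to $C([t_0,\infty),H)$ and satisfies
\[
\|z(t)\|_t\le C_1(\|z_0\|+a)E(t)\quad\text{for all }t\ge t_0,\qquad\text{where }C_1=4M\,\Gamma(\rho).
\]
\end{lemma}

\begin{proof}
Let $t\ge s\ge t_0$ and $\tau=t-s$. Because $\ln(1+|\vk|)\le|\vk|\le|\vk|^2$, the bracket in the definition of $w_t$ lies between $1$ and $e^{t_*|\vk|^2/4}$. Hence $w_t(\vk)\le e^{\tau|\vk|^2/4}w_s(\vk)$. Also $E(s)\le Me^{\tau|\vk|^2/4}E(t)$, by \eqref{slow}. Together these give
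\begin{equation}\label{key}
\frac{w_t(\vk)}{E(t)}\,e^{-\tau|\vk|^2}\le Me^{-\tau|\vk|^2/2}\,\frac{w_s(\vk)}{E(s)}.
\end{equation}
With $s=t_0$, we get $\|e^{-(t-t_0)A}z_0\|_t\le M\|z_0\|E(t)$.

For $\tau>0$, the inequality $x^{1-\rho}\le e^x$ at $x=\tau|\vk|^2/4$ yields
\[
|\vk|^{2-2\rho}e^{-\tau|\vk|^2/2}\le(\tau/4)^{\rho-1}e^{-\tau/4}.
\]
It follows from this and \eqref{key} that
\[
\frac{\|e^{-\tau A}g(s)\|_t}{E(t)}\le M(\tau/4)^{\rho-1}e^{-\tau/4}\,\frac{[g(s)]_s}{E(s)}.
\]
We integrate in $s$, using Minkowski's inequality and $\int_0^\infty(\tau/4)^{\rho-1}e^{-\tau/4}\,d\tau=4\Gamma(\rho)\ge1$, and obtain the stated bound. In particular $z$ is bounded in $V$, so the continuous functions $P_nz$ converge to $z$ uniformly in $H$.
\end{proof}

\subsection{The NSE}

\begin{theorem}\label{compare}
Assume $|f(t)|\to0$ as $t\to\infty$. Let $U:[T,\infty)\to G_{\alpha+1,\sigma}$ be a Lipschitz function with $|U(t)|_{\alpha+1,\sigma}\to0$, whose residual
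\begin{equation}\label{resid}
R=f-U'-AU-B(U,U)
\end{equation}
satisfies $|R(t)|_{\alpha,\sigma}\le C_2F(t)$ for some constant $C_2$ and almost all $t\ge T$. Then every Leray--Hopf weak solution $u$ of \eqref{nse} satisfies
\[
|u(t)-U(t)|_{\alpha+1-\rho,\sigma}=\bigo(F(t))\quad\text{for all }\rho\in(0,1).
\]
\end{theorem}

\begin{proof}
By the monotonicity of the norms, we may assume $\rho\le1/4$. Set $\delta=1/(8KC_1)$.

\medskip
(a) \emph{The starting time.} Inequality \eqref{energy} from time $0$, together with $2\inprod{f,u}\le|f|^2+\|u\|^2$, gives
\[
\int_0^t\|u\|^2\,ds\le|u(0)|^2+\int_0^t|f|^2\,ds=o(t).
\]
As $\mathcal T$ has full measure, $\|u(t)\|\to0$ along some sequence of times in $\mathcal T$ that tends to infinity. Hence we can fix $t_0\in\mathcal T\cap[T,\infty)$ such that, with $z_0=u(t_0)-U(t_0)$,
\begin{equation}\label{start}
C_1\big(\|z_0\|+C_0C_2F(t_0)\big)\le\frac\delta2,\qquad C_0\sup_{t\ge t_0}|U(t)|_{\alpha+1,\sigma}\le\delta.
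\end{equation}
We use the notation of subsection \ref{linsec} with this $t_0$. By \eqref{upper}, $\|U(t)\|_t\le\delta$ for $t\ge t_0$.

\medskip
(b) \emph{The contraction.} Let $\mathcal X$ be the Banach space of functions $z\in C([t_0,\infty),H)$ with
\[
\|z\|_{\mathcal X}=\sup_{t\ge t_0}\frac{\|z(t)\|_t}{E(t)}<\infty,
\]
and let $\mathcal B=\{z\in\mathcal X:\|z\|_{\mathcal X}\le\delta\}$. Each $z\in\mathcal B$ is measurable into $V$, being the pointwise limit of $P_nz$, and satisfies $\|U(t)+z(t)\|_t\le2\delta$. Let $\mathcal Sz$ be the right-hand side of \eqref{duhamel} with the source term
\[
g_z=R+B(U,U)-B(U+z,U+z).
\]

For $z=0$, we have $[g_0(t)]_t=[R(t)]_t\le C_0C_2F(t_0)E(t)$. Thus $\|\mathcal S0\|_{\mathcal X}\le\delta/2$, by Lemma \ref{linear} and \eqref{start}. For $y,z\in\mathcal B$,
\[
g_z-g_y=B(U+y,y-z)+B(y-z,U+z),
\]
so \eqref{Bt} gives $[g_z(t)-g_y(t)]_t\le4K\delta\|y-z\|_{\mathcal X}E(t)$. By Lemma \ref{linear} with zero initial value,
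\[
\|\mathcal Sy-\mathcal Sz\|_{\mathcal X}\le4KC_1\delta\|y-z\|_{\mathcal X}=\tfrac12\|y-z\|_{\mathcal X}.
\]
Therefore $\mathcal S$ maps $\mathcal B$ into itself and has a fixed point $z\in\mathcal B$.

\medskip
(c) \emph{Identification with $u$.} The function $v=U+z$ is continuous in $H$ and bounded in $V$, and $v(t_0)=u(t_0)$. Its Fourier coefficients are locally absolutely continuous and, mode by mode,
\[
v'+Av=U'+AU+g_z=f-B(v,v)\quad\text{almost everywhere.}
\]
So $v$ is a weak solution on $[t_0,\infty)$, and $u=v$ there by Lemma \ref{unique}. Finally, by \eqref{lower},
\[
|u(t)-U(t)|_{\alpha+1-\rho,\sigma}\le\|z(t)\|_t\le\frac{\delta}{F(t_0)}F(t)\quad\text{for all }t\ge t_0+t_*.\qedhere
\]
\end{proof}

\section{Systems of decaying functions and their expansions}\label{syssec}

The notions in this section come from \cite[Section 4]{CaH2}.

\begin{definition}\label{sysdef}
A \emph{system} is a family $\Psi=(\psi_\lambda)_{\lambda>0}$ of positive functions on a common interval $[T_*,\infty)$, $T_*\ge0$, each tending to zero at infinity, such that
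\begin{equation}\label{quot}
\text{whenever }\lambda>\mu,\quad\psi_\lambda(t)=\bigo(\psi_\mu(t)\psi_\eta(t))\text{ for some }\eta>0.
\end{equation}

Let $X$ be a normed space, $a_k\in X$, and $0<\mu_1<\mu_2<\cdots$. For a function $g$ that takes values in $X$ for large $t$, and $J\in\N\cup\{0,\infty\}$, the relation
\begin{equation}\label{gexp}
g(t)\simP\sum_{k=1}^Ja_k\psi_{\mu_k}(t)\quad\text{in }X
\end{equation}
has the following meaning. If $J=\infty$, then $\mu_k\to\infty$, and for each $N\in\N$ there is $\varepsilon>0$ with
\begin{equation}\label{grem}
\Big\|g(t)-\sum_{k=1}^Na_k\psi_{\mu_k}(t)\Big\|_X=\bigo(\psi_{\mu_N}(t)\psi_\varepsilon(t)).
\end{equation}
If $J<\infty$, then the difference of the two sides of \eqref{gexp} is $\bigo(\psi_\lambda(t))$ in $X$ for every $\lambda>0$.
\end{definition}

\begin{condition}\label{algcond}
The system $\Psi$ is closed under products and derivatives in the following sense.
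\begin{enumerate}[label=\rm(\roman*)]
\item For all $\lambda,\mu>0$, one has $\psi_\lambda\psi_\mu=d_{\lambda,\mu}\psi_{\lambda\wedge\mu}$, with a constant $d_{\lambda,\mu}\ne0$ and an index, denoted by $\lambda\wedge\mu$, that is larger than both $\lambda$ and $\mu$.
\item Each $\psi_\lambda$ is differentiable, and
\[
\psi_\lambda'(t)\simP\sum_{k=1}^{N_\lambda}c_{\lambda,k}\psi_{\lambda^\vee(k)}(t)\quad\text{in }\R,
\]
with $N_\lambda\in\N\cup\{0,\infty\}$ and indices $\lambda^\vee(k)>\lambda$.
\end{enumerate}
\end{condition}

\begin{condition}\label{slowcond}
Each $\psi_\lambda$ is decreasing, and $\psi_\lambda(t/2)=\bigo(\psi_\lambda(t))$.
\end{condition}

Condition \ref{algcond} is \cite[Condition 4.4]{CaH2}, and Condition \ref{slowcond} is the part of \cite[Condition 4.5]{CaH2} that we use.

\begin{lemma}\label{syslem}
Let $\Psi$ be a system.
\begin{enumerate}[label=\rm(\roman*)]
\item If \eqref{gexp} holds, then for every $\Lambda>0$,
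\[
\Big\|g(t)-\sum_{\mu_k<\Lambda}a_k\psi_{\mu_k}(t)\Big\|_X=\bigo(\psi_\Lambda(t)).
\]
\item Under Condition \ref{slowcond}, each $\psi_\lambda$ is an admissible rate.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{quot}, $\psi_\mu=\bigo(\psi_\Lambda)$ for $\mu\ge\Lambda$. Take $N=J$ if $J<\infty$, and otherwise any $N$ with $\mu_N\ge\Lambda$. The remainder after $N$ terms is $\bigo(\psi_\Lambda)$, and so is each of the first $N$ terms with $\mu_k\ge\Lambda$.

(ii) There is $D>1$ such that $\psi_\lambda(s)\le D\psi_\lambda(2s)$ for large $s$. Put $h=4\ln D$. By monotonicity, there is $T$ such that $\psi_\lambda(s)\le D\psi_\lambda(s+h)$ for $s\ge T$. Given $t\ge s\ge T$, we iterate this $n=\lceil(t-s)/h\rceil$ times and obtain
\[
\psi_\lambda(s)\le D^n\psi_\lambda(s+nh)\le D^n\psi_\lambda(t)\le De^{(t-s)/4}\psi_\lambda(t).\qedhere
\]
\end{proof}

\section{Expansions of the solutions in a continuum system}\label{expsec}

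Throughout this section, $\Psi$ is a system for which Conditions \ref{algcond} and \ref{slowcond} hold. The next assumption combines \cite[Assumptions 5.1 and 5.2]{CaH2}, with $\alpha\ge1/2$ relaxed to $\alpha\ge0$.

\begin{assumption}\label{fassum}
For some $\alpha,\sigma\ge0$, the force has an expansion
\[
f(t)\simP\sum_{k=1}^\infty\tilde\phi_k\psi_{\gamma_k}(t)\quad\text{in }G_{\alpha,\sigma}.
\]
All the $\gamma_k$'s belong to a set $S=\{\lambda_n:n\in\N\}$, where $0<\lambda_1<\lambda_2<\cdots\to\infty$, such that
\begin{equation}\label{closed}
\text{for all }\lambda,\mu\in S,\text{ the index }\lambda\wedge\mu\text{ and all the indices }\lambda^\vee(k)\text{ belong to }S.
\end{equation}
\end{assumption}

Set $\phi_n=\tilde\phi_k$ if $\lambda_n=\gamma_k$, and $\phi_n=0$ if $\lambda_n$ is none of the $\gamma_k$'s. Following \cite{CaH2}, define recursively
\begin{equation}\label{xin}
\xi_n=A^{-1}(\phi_n-\chi_n-\beta_n)\quad\text{for }n\ge1,
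\end{equation}
where
\begin{equation}\label{chin}
\chi_n=\sum_{\substack{p<n,\ k\ge1\\ \lambda_p^\vee(k)=\lambda_n}}c_{\lambda_p,k}\,\xi_p,\qquad
\beta_n=\sum_{\substack{p,q<n\\ \lambda_p\wedge\lambda_q=\lambda_n}}d_{\lambda_p,\lambda_q}B(\xi_p,\xi_q).
\end{equation}
Both sums are finite. Empty sums are zero, so $\xi_1=A^{-1}\phi_1$. By \eqref{Bmaps}, the recursion produces $\xi_n\in G_{\alpha+1,\sigma}$ for every $n$.

\begin{theorem}[{cf.\ \cite[Theorem 5.4]{CaH2}}]\label{mainthm}
Under Assumption \ref{fassum}, every Leray--Hopf weak solution $u$ of \eqref{nse} satisfies
\[
u(t)\simP\sum_{n=1}^\infty\xi_n\psi_{\lambda_n}(t)\quad\text{in }G_{\alpha+1-\rho,\sigma}\text{ for all }\rho\in(0,1).
\]
\end{theorem}

\begin{proof}
Fix $N\in\N$, and put
\[
U=\sum_{n=1}^N\xi_n\psi_{\lambda_n},\qquad\Lambda=\lambda_{N+1},\qquad F=\psi_\Lambda.
\]
We write $g\equiv h$ when $|g(t)-h(t)|_{\alpha,\sigma}=\bigo(F(t))$.

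\medskip
(a) \emph{The residual.} Let $p,q\le N$. By \eqref{closed}, an index $\lambda_p^\vee(k)$ smaller than $\Lambda$ equals $\lambda_n$ for some $n$ with $p<n\le N$. Likewise, an index $\lambda_p\wedge\lambda_q$ smaller than $\Lambda$ equals $\lambda_n$ for some $n$ with $\max\{p,q\}<n\le N$. Hence Condition \ref{algcond} and Lemma \ref{syslem}(i) give
\begin{equation}\label{three}
\begin{aligned}
f&\equiv\sum_{\gamma_k<\Lambda}\tilde\phi_k\psi_{\gamma_k}=\sum_{n=1}^N\phi_n\psi_{\lambda_n},\\
U'&\equiv\sum_{p=1}^N\ \sum_{k:\,\lambda_p^\vee(k)<\Lambda}c_{\lambda_p,k}\,\xi_p\,\psi_{\lambda_p^\vee(k)}=\sum_{n=1}^N\chi_n\psi_{\lambda_n},\\
B(U,U)&=\sum_{p,q=1}^Nd_{\lambda_p,\lambda_q}B(\xi_p,\xi_q)\,\psi_{\lambda_p\wedge\lambda_q}\equiv\sum_{n=1}^N\beta_n\psi_{\lambda_n}.
\end{aligned}
\end{equation}
By \eqref{xin}, the residual \eqref{resid} satisfies
\[
R\equiv\sum_{n=1}^N(\phi_n-\chi_n-A\xi_n-\beta_n)\psi_{\lambda_n}=0.
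\]

(b) \emph{The remainder.} The rate $F$ is admissible by Lemma \ref{syslem}(ii). Clearly $|f(t)|\to0$ and $|U(t)|_{\alpha+1,\sigma}\to0$. Lemma \ref{syslem}(i) gives $|\psi_\lambda'|=\bigo(\psi_\lambda)$ for each $\lambda$, so $U$ is Lipschitz into $G_{\alpha+1,\sigma}$ for large $t$. Thus Theorem \ref{compare} applies once $T$ is large enough. Together with \eqref{quot}, it yields, for some $\varepsilon>0$,
\[
|u(t)-U(t)|_{\alpha+1-\rho,\sigma}=\bigo(\psi_\Lambda(t))=\bigo(\psi_{\lambda_N}(t)\psi_\varepsilon(t)).
\]
This is \eqref{grem}, and $N$ was arbitrary.
\end{proof}

\section{Finite approximations and discrete systems}\label{varsec}

Theorem \ref{compare} makes no reference to a system, so the remaining abstract results of \cite{CaH2} require only another choice of $F$. Below, $\alpha,\sigma\ge0$, $\rho\in(0,1)$, $\phi_n\in G_{\alpha,\sigma}$, and $u$ is any Leray--Hopf weak solution.

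\begin{theorem}[{cf.\ \cite[Theorem 5.6]{CaH2}}]\label{finthm}
Let $\Psi$ satisfy Conditions \ref{algcond} and \ref{slowcond}. Let $0<\lambda_1<\dots<\lambda_N$, and suppose that $\{\lambda_1,\dots,\lambda_N\}=S\cap[\lambda_1,\lambda_N]$ for some $S\subset(0,\infty)$ with property \eqref{closed}. If
\[
\Big|f(t)-\sum_{n=1}^N\phi_n\psi_{\lambda_n}(t)\Big|_{\alpha,\sigma}=\bigo(\psi_\lambda(t))\quad\text{for some }\lambda>\lambda_N,
\]
then, with $\xi_n$ given by \eqref{xin} and \eqref{chin},
\[
\Big|u(t)-\sum_{n=1}^N\xi_n\psi_{\lambda_n}(t)\Big|_{\alpha+1-\rho,\sigma}=\bigo(\psi_\Lambda(t))\quad\text{for some }\Lambda>\lambda_N.
\]
\end{theorem}

\begin{proof}
Only finitely many of the indices $\lambda_p\wedge\lambda_q$ and $\lambda_p^\vee(k)$ with $p,q\le N$ are smaller than $\lambda$. Choose $\Lambda\in(\lambda_N,\lambda]$ so that none of them lies in $(\lambda_N,\Lambda)$. Those smaller than $\Lambda$ then belong to $S\cap[\lambda_1,\lambda_N]$, and the proof of Theorem \ref{mainthm} applies with this $\Lambda$.
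\end{proof}

We turn to the discrete setting of \cite[Section 6]{CaH2}. Let $\Phi=(\varphi_\lambda)_{\lambda>0}$ be a system satisfying Condition \ref{slowcond}, and let $0<\lambda_1<\lambda_2<\cdots\to\infty$. For $n\in\N$, let $\psi_n$ now denote a positive, differentiable function with $\psi_n=\bigo(\varphi_{\lambda_n})$ and $\varphi_{\lambda_n}=\bigo(\psi_n)$. The relation $g\simF\sum_{n}a_n\psi_n$ means that, for each $N$, the difference $g-\sum_{n\le N}a_n\psi_n$ is $\bigo(\psi_N\varphi_\varepsilon)$ for some $\varepsilon>0$. Finite expansions are included by adding zero coefficients. Assume that
\[
\psi_p\psi_q=d_{p,q}\psi_{p\wedge q}\ \text{ with }p\wedge q>\max\{p,q\},\qquad\psi_p'\simF\sum_{n>p}c_{p,n}\psi_n,
\]
and define $\xi_n$ by \eqref{xin}, with $\chi_n=\sum_{p<n}c_{p,n}\xi_p$ and $\beta_n=\sum_{p\wedge q=n}d_{p,q}B(\xi_p,\xi_q)$.

\begin{theorem}[{cf.\ \cite[Theorems 6.3 and 6.4]{CaH2}}]\label{discthm}
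Let $N\in\N$ and $\lambda_N<\Lambda\le\lambda_{N+1}$. Then
\[
\Big|f-\sum_{n=1}^N\phi_n\psi_n\Big|_{\alpha,\sigma}=\bigo(\varphi_\Lambda)
\quad\text{implies}\quad
\Big|u-\sum_{n=1}^N\xi_n\psi_n\Big|_{\alpha+1-\rho,\sigma}=\bigo(\varphi_\Lambda).
\]
Consequently, if $f\simF\sum_{n=1}^\infty\phi_n\psi_n$ in $G_{\alpha,\sigma}$, then $u\simF\sum_{n=1}^\infty\xi_n\psi_n$ in $G_{\alpha+1-\rho,\sigma}$.
\end{theorem}

\begin{proof}
The relation $g\simF\sum_na_n\psi_n$ holds if and only if $g-\sum_{n\le N}a_n\psi_n=\bigo(\varphi_{\lambda_{N+1}})$ for every $N$. Indeed, one direction follows by taking one more term, and the other from \eqref{quot}. So the second assertion follows from the first with $\Lambda=\lambda_{N+1}$.

For the first, take $U=\sum_{n\le N}\xi_n\psi_n$ and $F=\varphi_\Lambda$. We have $\psi_n=\bigo(F)$ for $n>N$, and $\psi_p'-\sum_{p<n\le N}c_{p,n}\psi_n=\bigo(F)$ for $p\le N$. Therefore, as in \eqref{three},
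\[
f\equiv\sum_{n=1}^N\phi_n\psi_n,\qquad U'\equiv\sum_{n=1}^N\chi_n\psi_n,\qquad B(U,U)\equiv\sum_{n=1}^N\beta_n\psi_n.
\]
Hence $R\equiv0$. The other hypotheses of Theorem \ref{compare} hold as in part (b) of the proof of Theorem \ref{mainthm}, and the estimate for $u-U$ follows.
\end{proof}

\end{document}
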